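\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}

\begin{document}

\title{A short proof of Avilov's theorems on three-dimensional intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Avilov's theorem that a del Pezzo threefold of degree $4$ with an action of a finite group is equivariantly birational to a simpler Mori fibre space, unless it is one of four special varieties or lies in a certain one-parameter family. The proof does not use Segre's classification of pencils of quadrics, and it always yields a conic bundle or a del Pezzo fibration. We correct the description of two of the automorphism groups. We also derive Avilov's birational rigidity theorem from the Noether--Fano inequality and B\'ezout's theorem, without classifying invariant curves.

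Bibliography: 14 titles.
\end{abstract}

\section{Introduction}

This paper concerns the birational classification of threefolds with an action of a finite group $G$. The ground field $\KK$ is algebraically closed of characteristic $0$. Equivariant resolution of singularities and the equivariant minimal model program (see \cite{PrMMP}) transform every uniruled $G$-threefold into a variety of the following kind.

\begin{definition}
A \emph{$G$-Mori fibre space} is a projective $G$-variety $X$ with terminal $G\mathbb{Q}$-factorial singularities, together with an equivariant morphism $\pi\colon X\to B$ such that $\pi_*\mathcal{O}_X=\mathcal{O}_B$, $\dim B<\dim X$, $\rho^G(X/B)=1$ and $-K_X$ is $\pi$-ample.
\end{definition}

\begin{definition}
A \emph{del Pezzo threefold} is a projective threefold $X$ with terminal Gorenstein singularities such that $-K_X\sim 2H$ for an ample Cartier divisor $H$. Its \emph{degree} is $H^3$. For a finite subgroup $G\subset\Aut(X)$, we call $X$ \emph{$G$-solid} if it is not $G$-birational to a $G$-Mori fibre space with $\dim B>0$. We do not require that $X$ be \emph{$G$-minimal}, that is, that $\rk\Cl(X)^G=1$.
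\end{definition}

Rational $G$-Mori fibre spaces, taken up to equivariant birational maps, describe the conjugacy classes of finite subgroups of the Cremona group $\operatorname{Cr}_n(\KK)$. Dolgachev and Iskovskikh \cite{DI} used this to treat the case $n=2$. In dimension $3$, the $G$-minimal del Pezzo threefolds were studied by Prokhorov \cite{Pr}. Avilov \cite{Av} showed that in degree $4$ all of them, apart from a short list, are $G$-birational to $\PP^3$, a quadric, a conic bundle or a del Pezzo fibration. He also proved that one variety in the list is equivariantly birationally rigid. The singular variety in the list was studied further in \cite{CDK}, and linearizability in the smooth case in \cite{HT}. According to \cite[\S 1]{CKM}, the classification of birationally rigid actions in degree $4$ has since been completed; we have not seen the work cited there for this.

Our aim is to prove Avilov's two theorems more simply. In \cite{Av} the singular threefolds are sorted by their Segre symbols and examined in normal forms. We replace this by the observation that the kernels of different quadrics of a pencil are orthogonal. In the smooth case we replace the list of all symmetric sextuples of points in $\PP^1$ by the remark that there must be a symmetry of order $3$ or $5$. The proof of rigidity in \cite{Av} finds the invariant curves of degree less than $16$ by means of a list of subgroups, the Picard lattice of a quartic del Pezzo surface, the Riemann--Roch theorem and a computation of semi-invariants, and then studies a blow-up. We replace these steps by B\'ezout's theorem.

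Several ingredients are borrowed. Projection from an invariant subspace of codimension $2$, the Noether--Fano method and the count of orbits on an invariant hyperplane section are all used in \cite{Av}; for the first, see also \cite[\S 2]{CKM}. Cheltsov, Sarikyan and Zhuang \cite[\S 3]{CSZ}, working on a quadric threefold, exclude curves by cutting them with two invariant hypersurfaces in turn, and exclude points by means of quadrics through an orbit. We follow the same pattern.

Our notation for groups is as follows:
\begin{itemize}
\item $C_n$ is cyclic of order $n$, and $D_{2n}$ is dihedral of order $2n$;
\item $S_n$ and $A_n$ are the symmetric and alternating groups on $n$ letters;
\item $N\cdot F$ is a non-split extension with normal subgroup $N$ and quotient $F$.
\end{itemize}

We prove the following two theorems.

\begin{theorem}\label{main}
Let $X$ be a del Pezzo threefold of degree $4$ which is $G$-solid for some finite subgroup $G\subset\Aut(X)$. Then one of the following holds.
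\begin{enumerate}
\item $X$ is isomorphic to the variety $\{x_1x_2=x_3x_4=x_5x_6\}\subset\PP^5$. Here $\rk\Cl(X)=5$ and
\[
\Aut(X)\simeq\bigl((\KK^*\rtimes C_2)^3\rtimes S_3\bigr)/\{\pm1\}\simeq(\KK^*)^3\rtimes(C_2^3\rtimes S_3).
\]
\item $X$ is a smooth intersection of two quadrics, and $\Aut(X)$ is one of the groups
\[
\text{\rm(i) } C_2^5\rtimes C_5,\qquad
\text{\rm(ii) } C_2^5\cdot D_{12},\qquad
\text{\rm(iii) } C_2^5\rtimes D_6,\qquad
\text{\rm(iv) } C_2^5\cdot S_4 .
\]
Each of {\rm(i)}, {\rm(ii)}, {\rm(iv)} determines $X$ up to isomorphism. The varieties of type {\rm(iii)} depend on one parameter.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Av} it is also assumed that $X$ is $G$-minimal and is not $G$-birational to $\PP^3$ or to a quadric. These assumptions are not needed. Our conclusion differs from the statement in the arXiv version of \cite{Av} in two places: there the quotient by $\{\pm1\}$ in case (1) is omitted, and the group in case (2,\,ii) is written as a semidirect product. Both corrections are necessary; see Remarks \ref{rem-D12} and \ref{rem-toric}.
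\end{remark}

\begin{theorem}\label{rigid}
Let $X$ be the variety of type {\rm(2,\,i)}, and let $G\subset\Aut(X)$ be isomorphic to $C_2^4\rtimes C_5$. Then every $G$-birational map from $X$ to a $G$-Mori fibre space is an isomorphism. In particular, $X$ is $G$-birationally rigid, and the embedding $G\subset\operatorname{Cr}_3(\KK)$ given by $X$ is not conjugate to the one given by any other rational $G$-Mori fibre space.
\end{theorem}

Theorem \ref{main} is the union of Theorems \ref{singular} and \ref{smooth} and Proposition \ref{toric}. Theorem \ref{rigid} is proved in \S\ref{C5}.

\section{Intersections of two quadrics and their singular points}

Let $X$ be a del Pezzo threefold of degree $4$ and $G\subset\Aut(X)$ a finite subgroup. We start from two standard facts.

\begin{theorem}[see \cite{Shin}, \cite{Pr}]
The linear system $|H|$ embeds $X$ in $\PP^5=\PP(V)$ as a complete intersection of two quadrics.
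\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Reid}}]\label{reid}
A threefold with terminal Gorenstein singularities has finitely many singular points, and its tangent space at each of them has dimension $4$.
\end{theorem}

By the Lefschetz theorem $\operatorname{Pic}(X)=\mathbb{Z}H$, so all isomorphisms between such threefolds are linear. Let $\mathcal{P}$ be the pencil of quadrics containing $X$. We use one letter for a quadric, its quadratic form and the associated bilinear form.

\begin{lemma}\label{projection}
Suppose that $G$ preserves a line or a three-dimensional subspace of $\PP^5$, a singular point of $X$, or a plane contained in $X$. Then $X$ is not $G$-solid.
\end{lemma}

\begin{proof}
The preimage of $G$ in $\operatorname{SL}(V)$ is finite, so invariant subspaces have invariant complements. The complement of a line in $\PP^5$ is a $\PP^3$. By Theorem \ref{reid}, so is the complement of a singular point in its embedded tangent space. Hence there is an invariant subspace $\Lambda$ which is either a $\PP^3$ or a plane contained in $X$.

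We claim that each point $x\in X\setminus\Lambda$ lies on a line or a conic contained in $X\cap\langle\Lambda,x\rangle$. If $\Lambda\simeq\PP^3$, then some form in $\mathcal{P}$ is degenerate on $\langle\Lambda,x\rangle\simeq\PP^4$, and so vanishes on a plane of this $\PP^4$ through $x$. In that plane $X$ is given by a single quadratic equation. If $\Lambda\subset X$ is a plane, then on $\langle\Lambda,x\rangle\simeq\PP^3$ each of the two equations of $X$ is the product of the equation of $\Lambda$ and a linear form. These two linear forms vanish on a line through $x$.

Thus the projection from $\Lambda$ is a non-constant equivariant rational map on $X$ whose fibres are covered by rational curves. Resolve $X$ and this map equivariantly and take the Stein factorization. We obtain a morphism $\widetilde X\to B$ with $\dim B>0$ and uniruled general fibre. The equivariant minimal model program over $B$ therefore ends with a $G$-Mori fibre space whose base dominates $B$.
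\end{proof}

\begin{theorem}\label{singular}
If $X$ is singular and $G$-solid, then in suitable coordinates it is given by $x_1x_2=x_3x_4=x_5x_6$.
\end{theorem}

\begin{proof}
By the Jacobian criterion, a point of $X$ is singular if and only if it lies in $\PP(\ker Q)$ for some $Q\in\mathcal{P}$. By Theorem \ref{reid}, the point determines $Q$. Two different quadrics $Q$ and $Q'$ span the pencil, and $Q(u,v)=Q'(u,v)=0$ for $u\in\ker Q$, $v\in\ker Q'$. Therefore
\begin{equation}\label{orth}
\ker Q\perp\ker Q'\quad\text{with respect to every form in }\mathcal{P}.
\end{equation}

The set $X\cap\PP(\ker Q)$ is finite, and is cut out on $\PP(\ker Q)$ by any one quadric $Q'\ne Q$ of the pencil. So either it has at most one point, or it has two points, $\dim\ker Q=2$, and $Q'$ is non-degenerate on $\ker Q$. Let $W_1,\dots,W_s$ be the kernels of the second kind. For a general form in $\mathcal{P}$ they are non-degenerate and pairwise orthogonal, so their sum is direct. This sum is invariant and has dimension $2s$. By Lemma \ref{projection}, either $s=0$ or $s=3$.

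If $s=0$, then different singular points lie in different kernels. By \eqref{orth}, their linear span is contained in $X$. It is an invariant singular point, line or plane, contrary to Lemma \ref{projection}.

Hence $V=W_1\oplus W_2\oplus W_3$. Take the two singular points in each $W_i$ as its basis. By \eqref{orth}, every form in $\mathcal{P}$ is a combination of $x_1x_2$, $x_3x_4$ and $x_5x_6$. The forms with kernels $W_3$ and $W_1$ are $ax_1x_2-x_3x_4$ and $x_3x_4-bx_5x_6$ with $ab\neq0$. It remains to rescale $x_1$ and $x_5$.
\end{proof}

\section{Singularities of linear systems}

The results recalled here are used only for Theorem \ref{rigid}. Let $X$ be a smooth Fano threefold of Picard rank $1$ and $G\subset\Aut(X)$ a finite subgroup. Let $\mathcal{M}$ denote a non-empty $G$-invariant linear system without fixed components, with $\mathcal{M}\sim_{\mathbb{Q}}-\mu K_X$ and $\mu>0$. Let $M_1,M_2$ be general members of $\mathcal{M}$.

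\begin{theorem}[Noether--Fano inequality; {\cite[Corollary 3.3.3]{CS}}]\label{NF}
If the pair $(X,\frac1\mu\mathcal{M})$ is canonical for every such $\mathcal{M}$, then every $G$-birational map from $X$ to a $G$-Mori fibre space is an isomorphism.
\end{theorem}

A non-canonical centre of $(X,\frac1\mu\mathcal{M})$ is either a point or a curve.

\begin{theorem}[{\cite[Corollary 3.4]{Corti}, \cite[Exercise 6.18]{KSC}}]\label{local}
If a point $p$ is a non-canonical centre, then $\mult_p(M_1\cdot M_2)>4\mu^2$. If an irreducible curve $L$ is a non-canonical centre, then $\mult_L\mathcal{M}>\mu$.
\end{theorem}

\section{Smooth intersections of two quadrics}

The two equations of a smooth intersection of two quadrics can be diagonalized simultaneously (see \cite[\S 8.6.1]{Dol}). We write them as one vector equation:
\[
X=\Bigl\{\sum_{i=1}^6x_i^2\,w_i=0\Bigr\}\subset\PP^5,
\]
where $w_1,\dots,w_6\in\KK^2$ are pairwise linearly independent. These vectors define a set $\Sigma$ of six points in $\PP^1$. Let $\Gamma\subset\operatorname{PGL}_2(\KK)$ be its stabilizer; note that $\Gamma$ embeds in $S_6$. The next lemma is classical.

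\begin{lemma}\label{sequence}
Isomorphism classes of such $X$ correspond bijectively to projective equivalence classes of $\Sigma$. There is an exact sequence
\[
1\to C_2^5\to\Aut(X)\to\Gamma\to1,
\]
in which $C_2^5$ acts by changing the signs of the coordinates.
\end{lemma}

\begin{proof}
The vertices of the singular quadrics in $\mathcal{P}$ are the coordinate points. So an isomorphism $X\to X'$ has the form $x'_{\sigma(i)}=d_ix_i$ with $\sigma\in S_6$ and $d_i\in\KK^*$. Such a map identifies the two pencils if and only if there is $g\in\operatorname{GL}_2(\KK)$ with
\begin{equation}\label{lift}
g\,w_i=d_i^2\,w'_{\sigma(i)}\qquad\text{for all } i.
\end{equation}
Conversely, any $g$ taking $\Sigma$ to $\Sigma'$ satisfies \eqref{lift} for a unique $\sigma$ and for numbers $d_i$ that are unique up to sign.
\end{proof}

We shall use Klein's list of finite subgroups of $\operatorname{PGL}_2(\KK)$ (see \cite[\S 5.5]{DI}). Up to conjugacy they are $C_n$, $D_{2n}$, $A_4$, $S_4$ and $A_5$. The orbits of $D_{2n}$ on $\PP^1$ have length $2$, $n$ or $2n$, and those of $A_5$ have length at least $12$. In a suitable coordinate $t$, an orbit of length $6$ of $D_{12}$ or $S_4$ is, respectively,
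\begin{equation}\label{special}
\{t^6=1\}\qquad\text{or}\qquad\{0,\infty\}\cup\{t^4=1\}.
\end{equation}
Let $\omega$ and $\zeta$ be primitive roots of unity of orders $3$ and $5$.

\begin{theorem}\label{smooth}
If $X$ is smooth and $G$-solid, then it is as in case {\rm(2)} of Theorem \ref{main}.
\end{theorem}

\begin{proof}
A Sylow $2$-subgroup of $S_6$ lies in a conjugate of $S_4\times S_2$. So if $\Gamma$ were a $2$-group, $\Aut(X)$ would preserve a coordinate line, contrary to Lemma \ref{projection}. Hence $\Gamma$ has an element of order $5$ or $3$.

\emph{Order $5$.} We may assume that the element is $t\mapsto\zeta t$ and that $\Sigma=\{0\}\cup\{t^5=1\}$. In particular, $X$ is unique. By Klein's list $\Gamma$ is cyclic or dihedral, so it preserves $\{0,\infty\}$. It fixes both points, since only one of them is in $\Sigma$. Thus $\Gamma=C_5$. Take $w_i=(1,\zeta^i)$ for $i\le5$ and $w_6=(1,0)$. Then the cyclic permutation of $x_1,\dots,x_5$ preserves $X$ and splits the sequence of Lemma \ref{sequence}.

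\emph{Order $3$.} We may assume that the element is $t\mapsto\omega t$. It has only two fixed points, so $\Sigma$ consists of two free orbits. After rescaling $t$,
\[
\Sigma=\{t^6+at^3+1=0\},\qquad a\ne\pm2 .
\]
The maps $t\mapsto\omega t$ and $t\mapsto1/t$ generate a group $D_6$ acting simply transitively on $\Sigma$. By Klein's list, $\Gamma$ is $D_6$, $D_{12}$ or $S_4$. The last two groups occur exactly for the two sets \eqref{special}, so each gives a unique $X$. The element of order $3$ determines our coordinate $t$ up to a sixth root of unity, so each $X$ arises from finitely many values of $a$. Hence the varieties with $\Gamma=D_6$ form a one-parameter family.

The group $D_6$ lifts isomorphically to the subgroup of $\operatorname{GL}_2(\KK)$ generated by $\operatorname{diag}(\omega,\omega^{-1})$ and the exchange of the two coordinates. Choose $w_1,\dots,w_6$ to be an orbit of this subgroup. Then \eqref{lift} holds with all $d_i=1$, so the sequence splits when $\Gamma=D_6$.

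Finally, each set \eqref{special} is preserved by $t\mapsto1/t$ and contains its fixed points $\pm1$. The corresponding vectors $w_i,w_j$ are eigenvectors of $g$ with opposite eigenvalues. So any lift of this involution to $\Aut(X)$ has $d_i^2=-d_j^2$, and its square is non-trivial. Thus the sequence does not split for $D_{12}$ and $S_4$.
\end{proof}

\begin{remark}\label{rem-D12}
For $\Gamma=D_{12}$, the group $\Aut(X)$ is not even abstractly of the form $C_2^5\rtimes D_{12}$, because it has no second normal subgroup $N\simeq C_2^5$. Such an $N$ would map onto the centre of $D_{12}$, which is generated by $t\mapsto-t$. A lift of this element would then commute with the $16$ sign changes in $N$. But it permutes the coordinates in three transpositions, and so commutes with only $8$ sign changes.
\end{remark}

\subsection{The case $\Gamma\simeq C_5$}\label{C5}

Now $X$ is given by
\[
\sum_{i=1}^6x_i^2=\sum_{i=1}^5\zeta^ix_i^2=0,
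\]
and $G\simeq C_2^4\rtimes C_5$. Having index $2$ in $\Aut(X)$, the group $G$ contains the cyclic permutation $\tau$ of $x_1,\dots,x_5$ and all commutators. The commutators of $\tau$ with sign changes generate the group $A\simeq C_2^4$ of changes of an even number of signs. Hence $G=A\rtimes\langle\tau\rangle$. Put $Y=X\cap\{x_6=0\}$.

\begin{lemma}\label{orbits}
Let $p\in X$ have exactly $k$ non-zero coordinates. Then $k\ge3$, and the $A$-orbit of $p$ has $\min(2^{k-1},16)$ points. Every $G$-orbit in $Y$ has at least $16$ points.
\end{lemma}

\begin{proof}
We have $k\ge3$ because any two of the $w_i$ are independent. If $k=6$, then $p$ has trivial stabilizer in $A$. If $k\le5$, then $A$ changes the signs of the non-zero coordinates arbitrarily, since a zero coordinate can be used to correct the parity. For $p\in Y$, either $k=5$, or the set of non-zero positions has five different images under the powers of $\tau$. In the latter case the $G$-orbit has at least $5\cdot4$ points.
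\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Theorem \ref{NF}, it is enough to show that no pair $(X,\frac1\mu\mathcal{M})$ has a non-canonical centre. Since $\mathcal{M}\sim2\mu H$, the effective cycles $Z=M_1\cdot M_2$ and $M_1\cdot Y$ have degrees $16\mu^2$ and $8\mu$.

Suppose that a point $p$ with $k$ non-zero coordinates is a centre. By Theorem \ref{local}, $Z$ has multiplicity greater than $4\mu^2$ at every point of the orbit of $p$. If $k=3$, the four points of the $A$-orbit form the whole intersection of $X$ with a coordinate plane. A general hyperplane through this plane contains no component of $Z$, so $\deg Z>4\cdot4\mu^2$, a contradiction. If $k\ge4$, consider the quadrics $\sum a_ix_i^2=0$ through $p$. Their common zeros are the finitely many points $(\pm p_1:\dots:\pm p_6)$. So a general one contains at least $8$ points of the orbit and no component of $Z$. This gives $2\deg Z>8\cdot4\mu^2$, again a contradiction.

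Suppose that a curve is a centre, and let $C$ be the union of its images under $G$. By Theorem \ref{local}, $\mathcal{M}$ has multiplicity $m>\mu$ along $C$. An invariant hypersurface either contains $C$ or meets it in a finite non-empty union of orbits. Since $Z\ge m^2C$, we have $\deg C<16$. Lemma \ref{orbits} and B\'ezout's theorem, applied to the hyperplane $x_6=0$, now give $C\subset Y$. Then $M_1\cdot Y\ge mC$, so $2\deg C<16$. For the same reason, $C$ lies in each of the five invariant quadrics
\[
\sum_{i=1}^5\zeta^{ij}x_i^2=0,\qquad j=0,\dots,4 .
\]
But these have no common point on $Y$, because the Vandermonde matrix $(\zeta^{ij})$ is invertible.

This proves the first assertion. The statement on $\operatorname{Cr}_3(\KK)$ follows because $X$ is rational, by the classical projection from a line on $X$ (see \cite{HT}).
\end{proof}

\section{The intersection of two quadrics with $\rk\Cl(X)=5$}

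It remains to compute the invariants of the variety found in Theorem \ref{singular}.

\begin{propos}\label{toric}
Let $X=\{x_1x_2=x_3x_4=x_5x_6\}$. Then $\rk\Cl(X)=5$, and $\Aut(X)$ is as in case {\rm(1)} of Theorem \ref{main}.
\end{propos}

\begin{proof}
The singular points of $X$ are the six coordinate points. They lie in pairs on the vertices of the three singular quadrics of $\mathcal{P}$. So every automorphism is the product of a diagonal map and a permutation of the coordinates respecting the pairs. These permutations form the group $C_2^3\rtimes S_3$, and all of them preserve $X$. A diagonal map preserves $X$ if and only if it is proportional to
\[
\operatorname{diag}(t_1,t_1^{-1},t_2,t_2^{-1},t_3,t_3^{-1}),
\]
and it determines $(t_1,t_2,t_3)$ up to a common sign. So the diagonal automorphisms form the torus $T=(\KK^*)^3/\{\pm1\}\simeq(\KK^*)^3$, which gives both descriptions of $\Aut(X)$.

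The torus $T$ acts simply transitively on the open subset $x_1\cdots x_6\ne0$ of $X$, whose complement consists of $8$ planes. Hence $X$ is toric and $\rk\Cl(X)=8-3=5$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{rem-toric}
The group $(\KK^*\rtimes C_2)^3\rtimes S_3$ has the central element $-1$, whereas $\Aut(X)$ has trivial centre, so the two are not isomorphic. Indeed, $C_2^3\rtimes S_3$ acts faithfully on $T$, so a central element lies in $T$. Commuting with $C_2^3$ forces $t_i=\pm1$, and commuting with $S_3$ forces $t_1=t_2=t_3$.
\end{remark}

\begin{remark}
The statement in \cite{Av} also quotes Prokhorov's result \cite{Pr} that this $X$ is the only del Pezzo threefold of degree $4$ with $\rk\Cl(X)=5$. Our proof does not use it, since Theorem \ref{singular} gives the equations of $X$ directly.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Av} A.~Avilov, \emph{Automorphisms of threefolds that can be represented as an intersection of two quadrics}, Sb. Math. \textbf{207}:3 (2016), 315--330; arXiv:1812.10825.

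\bibitem{CDK} I.~Cheltsov, A.~Dubouloz, T.~Kishimoto, \emph{Toric $G$-solid Fano threefolds}, Selecta Math. (N.S.) \textbf{29}:2 (2023), Paper No.~22.

\bibitem{CKM} I.~Cheltsov, I.~Krylov, S.~Ma'u, \emph{$G$-birationally rigid cubic threefolds}, arXiv:2604.20426.

\bibitem{CSZ} I.~Cheltsov, A.~Sarikyan, Z.~Zhuang, \emph{Birational rigidity and alpha invariants of Fano varieties}, Higher dimensional algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{489}, Cambridge Univ. Press, 2025, 286--318.

\bibitem{CS} I.~Cheltsov, C.~Shramov, \emph{Cremona groups and the icosahedron}, CRC Press, 2016.

\bibitem{Corti} A.~Corti, \emph{Singularities of linear systems and $3$-fold birational geometry}, Explicit birational geometry of $3$-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, Cambridge Univ. Press, 2000, 259--312.

\bibitem{Dol} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.

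\bibitem{DI} I.~Dolgachev, V.~Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, Algebra, arithmetic, and geometry, vol.~I, Progr. Math. \textbf{269}, Birkh\"auser, 2009, 443--548.

\bibitem{HT} B.~Hassett, Yu.~Tschinkel, \emph{Equivariant geometry of odd-dimensional complete intersections of two quadrics}, arXiv:2107.14319.

\bibitem{KSC} J.~Koll\'ar, K.~Smith, A.~Corti, \emph{Rational and nearly rational varieties}, Cambridge Univ. Press, 2004.

\bibitem{Pr} Yu.~Prokhorov, \emph{$G$-Fano threefolds, I}, Adv. Geom. \textbf{13}:3 (2013), 389--418.

\bibitem{PrMMP} Yu.~Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys \textbf{76}:3 (2021), 461--542.

\bibitem{Reid} M.~Reid, \emph{Minimal models of canonical $3$-folds}, Algebraic varieties and analytic varieties, Adv. Stud. Pure Math. \textbf{1}, North-Holland, 1983, 131--180.

\bibitem{Shin} K.-H.~Shin, \emph{$3$-dimensional Fano varieties with canonical singularities}, Tokyo J. Math. \textbf{12}:2 (1989), 375--385.

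\end{thebibliography}

\end{document}
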